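\documentclass[aps,twocolumn,floats,prl]{revtex4}
\usepackage{bm}
\usepackage{amsmath}

\begin{document}

\title{The heavy Bose polaron at resonance: equation of state and energy of the deepest cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate analytically the binding energy of a heavy impurity resonantly coupled to a dilute Bose gas at $T=0$. An expansion in the mass ratio and in the inverse logarithm of the gas parameter, including zero-point fluctuations, gives one equation of state that holds from the static impurity to the regime dominated by Efimov clusters. Its only microscopic input is the three-body parameter. At vanishing density the energy tends to $(3/16\pi)e^{1-\pi/2}e^{\pi/s_0}$ times that of the deepest trimer, where $s_0$ is the Efimov exponent. We obtain the crossover to this limit in closed form. We also determine the energy of large clusters, which grows by a factor $e^{2\pi}$ per boson before it saturates, and the constant under the logarithm in the equation of state of the static impurity.
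\end{abstract}

\maketitle

\section{I. Introduction and method}

Radio-frequency spectroscopy near a Feshbach resonance has made it possible to follow an impurity in a Bose-Einstein condensate up to the unitary point~\cite{JILA,Aarhus,MIT}. There the impurity-boson scattering length $b$ drops out of the problem. The energy can still depend on the ratio $m_B/m_I$ of the boson to the impurity mass, and on the gas parameter $na^3$ formed with the density and the scattering length of the bath.

Pe\~na Ardila and Giorgini studied both dependences by diffusion Monte Carlo (DMC) for hard-sphere bosons~\cite{Ardila15,Ardila16}. For a static impurity their data suggested that the energy, in units of $\hbar^2n^{2/3}/m_B$, remains finite as $na^3\to0$. Later simulations found instead a slow growth, which was fitted with a logarithm~\cite{Levinsen21}. This growth reflects a three-body repulsion at the impurity, which decays logarithmically at low energy~\cite{Shi18}. Analytical results follow from Gross-Pitaevskii theory when the impurity potential has a finite range~\cite{Massignan21}, but they do not extend to zero range.

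For a mobile impurity, Ref.~\cite{Ardila16} anticipated that at low density the energy tends to that of the deepest cluster. The coupling of the polaron to Efimov trimers and tetramers was analyzed in Refs.~\cite{Levinsen15,Yoshida18}, and small clusters were calculated in Refs.~\cite{Ardila15,Blume19}. Gaussian variational states have shown that the recoil of the impurity binds many bosons cooperatively~\cite{Christianen}. These numerical studies do not provide a formula for the energy of the deepest cluster or for the way the polaron approaches it.

In the present work we obtain both for $m_B/m_I\ll1$, including the numerical prefactors. They follow from an equation of state, Eqs.~(\ref{eos}) and (\ref{V}), which also gives the polaron energy at higher density to next-to-leading order. The method is the loop expansion of a low-energy effective Hamiltonian, matched to the exact solution of the three-body problem. As usual for dilute gases, the order of the neglected terms is established by power counting and not by rigorous bounds.

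We consider the Hamiltonian of Ref.~\cite{Ardila16},
\begin{align}
H={}&-\frac{\hbar^2}{2m_B}\sum_{i=1}^N\nabla_i^2+\sum_{i<j}V_B(r_{ij})\nonumber\\
&-\frac{\hbar^2}{2m_I}\nabla_I^2+\sum_{i=1}^NV_I(r_{iI})\;,
\label{H}
\end{align}
where $V_B$ describes hard spheres of diameter $a$ and $V_I$ is a zero-range potential with $1/b=0$. We set $\hbar^2/2m_r=1$, with $m_r$ the reduced mass, and define
\begin{equation}
\gamma=\frac{m_B}{m_B+m_I}\;.
\end{equation}
At zero total momentum, the kinetic energy in the frame of the impurity~\cite{LLP} is $\sum_ip_i^2+\gamma\sum_{i\ne j}{\bf p}_i\cdot{\bf p}_j$. The second term is the recoil interaction $\gamma:\!{\bf P}^2\!:$, where ${\bf P}$ is the momentum of the bosons.

We first check that for small $\gamma$ recoil cannot bind bosons on the scale $a$. One has $H=(1-\gamma)H_0+\gamma H_1$, where $H_0$ describes a static impurity and $H_1=-\nabla_I^2+\sum_iV_I$ an impurity moving among frozen bosons. A level $-q^2$ of $H_1$ satisfies $qc_i=\sum_{j\ne i}c_je^{-qr_{ij}}/r_{ij}$. The function $e^{-qr}/r$ is subharmonic, so it is bounded by its average over each hard sphere. The spheres do not overlap, and the equation with the largest $|c_i|$ gives $q\le(6/\pi a^3)(4\pi/q^2)$. Hence, for any $N$,
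\begin{equation}
H\ge(1-\gamma)H_0-24^{2/3}\gamma/a^2\;.
\end{equation}
Packing bosons around a static impurity on the scale $a$ costs an energy of order $1/a^2$, which recoil cannot supply. A low-energy description therefore applies.

We write the Bose field as $\sqrt n+\Phi({\bf r})$, and the $s$-wave part of $\Phi$ as $\psi(r)/(\sqrt{4\pi}\,r)$. The Bethe-Peierls condition becomes $\psi'(0)=-h$, with $h=\sqrt{4\pi n}$. This is the boundary condition produced by a source $h$ coupled to $\psi_0\equiv\psi(0)$. The constant $\sqrt n$ carries no momentum and does not enter the recoil term.

The operator $\psi_0^\dagger\psi_0$ has the dimension of a momentum (see also Ref.~\cite{Zhong}), and its coefficient is $-1/b=0$. Operators containing the radial derivative are eliminated by the boundary condition. The only other operator at the impurity that is not suppressed by a power of $a$ is $\psi_0^{\dagger2}\psi_0^2$, the three-body repulsion of Ref.~\cite{Shi18}. The effective Hamiltonian is thus
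\begin{align}
H_{\rm eff}={}&\int_0^\infty\!dr\,\psi'^\dagger\psi'+T_{l>0}-h(\psi_0+\psi_0^\dagger)\nonumber\\
&+\frac{g_B}{2}\psi_0^{\dagger2}\psi_0^2+\gamma:\!{\bf P}^2\!:\;,
\label{Heff}
\end{align}
where $T_{l>0}$ is the kinetic energy of the higher partial waves. The dimensionless bare coupling $g_B$ absorbs all ultraviolet divergences, because neither interaction acts on a single boson. We call $g$ its renormalized value.

Let $\langle\psi_0\rangle=\sqrt\lambda$, so that $\lambda$ is the number of bosons per unit radial distance in the dressing cloud. Let $g$ and $\gamma$ be at most of order $\epsilon\ll1$. We measure $\psi$ in units of $\sqrt\lambda$, momenta in units of $K\sim\epsilon\lambda$ and time in units of $K^{-2}$. The action then acquires an overall factor $1/\epsilon$. The classical energy is $O(\epsilon\lambda^2)$, the zero-point energy is $O(\epsilon^2\lambda^2)$, and the two-loop terms that we neglect are $O(\epsilon^3\lambda^2)$. Low frequencies do not enhance these terms. The correlator of $\psi_0$ is at most of order $|\omega|^{-1/2}$, which is integrable. The recoil vertex is screened by the cloud and vanishes as $|\omega|^{1/2}$, as follows from Eq.~(\ref{Op}) below.

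Equation~(\ref{Heff}) omits collisions between bosons far from the impurity. In the thermodynamic limit, which we take first, they cut off the cloud at $\xi=(16\pi na)^{-1/2}$. Their energy follows by inserting $\Phi=\sqrt{\lambda/4\pi}\,e^{-r/\xi}/r$ in the Gross-Pitaevskii functional for $r>1/K$. The terms quadratic, cubic and quartic in $\Phi$ are of order
\begin{equation}
h\sqrt\lambda\,\sqrt{a\lambda}\;,\quad h\sqrt\lambda\,a\lambda\ln(K\xi)\;,\quad\lambda^2aK\;.
\label{bulk}
\end{equation}
We find below that $a\lambda$ is exponentially small in $1/\epsilon$, so all three lie beyond the accuracy of the expansion.

We now calculate the zero-point energy. It is convenient to add a chemical potential $-\kappa^2$ to $H_{\rm eff}$. The classical field is then $\psi=\sqrt\lambda\,e^{-\kappa r}$. In momentum space it is $\Phi_k=\sqrt\lambda\,\varphi_k$, with $\varphi_k=\sqrt{4\pi}/e_k$ and $e_k=k^2+\kappa^2$. Since $\langle{\bf P}\rangle=0$, the grand potential reads
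\begin{equation}
\Omega=\kappa\lambda-2h\sqrt\lambda+\tfrac12g_B\lambda^2+\Omega_s+\Omega_p\;.
\label{Omega}
\end{equation}
At quadratic order the repulsion acts only on $s$-wave fluctuations and recoil only on $p$-wave fluctuations.

In the $s$ wave the perturbation is $2\Delta\,\delta\psi_0^\dagger\delta\psi_0+(\Delta/2)(\delta\psi_0^2+{\rm h.c.})$, with $\Delta=g\lambda$. At imaginary frequency the free propagator of $\psi_0$ is $1/\zeta$, where $\zeta=\sqrt{\kappa^2-i\omega}$. The first term changes it to $1/(\zeta+2\Delta)$, and the Bogoliubov determinant gives
\begin{equation}
\Omega_s=\int_0^{\omega_c}\frac{d\omega}{2\pi}\ln\left[1-\frac{\Delta^2}{|\zeta+2\Delta|^2}\right]\;,
\label{Os}
\end{equation}
where $\omega_c$ is a cutoff.

In the $p$ wave we linearize ${\bf P}$ to $\sqrt\lambda\int_k{\bf k}\varphi_k(b_{\bf k}+b_{\bf k}^\dagger)$, where $b_{\bf k}$ is the fluctuation of $\Phi$ and $\int_k=\int d^3k/(2\pi)^3$. These are the fluctuations retained by correlated Gaussian states~\cite{Shchadilova16,Christianen}. Each Cartesian component is a separable perturbation, so that
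\begin{align}
\Omega_p&=3\int_0^{\omega_c}\frac{d\omega}{2\pi}\left[\ln(1+\gamma\lambda\chi)-\gamma\lambda\chi\right]\;,\label{Op}\\
\chi&=\frac43\int_k\frac{k^2\varphi_k^2e_k}{e_k^2+\omega^2}=\frac43\,\frac{\kappa^3-{\rm Re}\,\zeta^3}{\omega^2}\;.\nonumber
\end{align}
The subtraction accounts for normal ordering.

For $\kappa>0$ we substitute $\omega=\kappa^2\sinh2t$ and $w=\cosh t$. Then $\zeta=\kappa(\cosh t-i\sinh t)$ and
\begin{equation}
\kappa\chi=\frac{2}{3w}-\frac{1}{3w^2(w+1)}\;.
\label{chi}
\end{equation}
Let $K=\sqrt2\kappa$ and ${\cal L}=\ln(4\omega_c/K^2)$. One finds
\begin{equation}
\int_0^{\omega_c}\!\frac{d\omega}{|\zeta|^2}={\cal L}\;,\quad
\int_0^{\omega_c}\!d\omega\,\chi^2=\frac89\Big({\cal L}-\frac43-\frac\pi8\Big)\;.
\label{second}
\end{equation}
The second result follows by partial fractions. The integrals of $w^{-1},\dots,w^{-4}$ over $t>0$ are $\pi/2$, $1$, $\pi/4$, $2/3$, and those of $(w+1)^{-1}$, $(w+1)^{-2}$ are $1$, $1/3$. The coefficient of $\lambda^2/2$ in $\Omega$ is therefore
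\begin{equation}
\Gamma=g_B-\frac{g^2}{\pi}{\cal L}-\frac{4\gamma^2}{3\pi}\Big({\cal L}-\frac43-\frac\pi8\Big)+O(\epsilon^3)\;.
\label{Gloop}
\end{equation}

The quantity $\Gamma$ involves only two bosons and can also be calculated exactly. For small $h$ the minimum of $\Omega$ is $-h^2/\kappa+\Gamma h^4/2\kappa^4$. In perturbation theory in $h$, the fourth-order energy consists of the normalization term $h^4/2\kappa^4$ and of the two-boson term $-(h^4/\kappa^2)\int_k\varphi_kf_k$. Thus $\Gamma=1-K^2\int_k\varphi_kf_k$. Here $f_k$ is the amplitude for one boson at the impurity and the other with momentum ${\bf k}$. It solves the Skorniakov--Ter-Martirosian equation~\cite{STM} with a source,
\begin{equation}
\sqrt{c^2k^2+K^2}f_k-\!\int_q\frac{4\pi f_q}{k^2+q^2+2\gamma{\bf k}\cdot{\bf q}+K^2}=\varphi_k\;,
\label{STM}
\end{equation}
where $c=\cos\alpha$ and $\sin\alpha=\gamma$.

We use the hyperbolic substitution known from the three-boson problem~\cite{Gogolin}, $k=(K/c)\sinh\beta$, and set $K^2\cosh\beta\,kf_k=\sqrt{4\pi}\,c\,u(\beta)$ with $u$ odd. After the angular integration Eq.~(\ref{STM}) becomes
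\begin{align}
&u(\beta)-\int_{-\infty}^\infty\frac{d\beta'}{2\pi\gamma c}\ln\frac{\cosh(\beta-\beta')+\gamma}{\cosh(\beta-\beta')-\gamma}\,u(\beta')=j(\beta)\;,\nonumber\\
&j=\frac{\sinh\beta}{\sinh^2\beta+c^2/2}\;,\qquad\Gamma=1-\frac{2c}{\pi}\int_0^\infty\!d\beta\,ju\;.
\end{align}
The functions $\sin s\beta$ diagonalize the operator on the left. The eigenvalue $D$ and the transform $\tilde j=\int_0^\infty d\beta\,j\sin s\beta$ are
\begin{align}
D(s)&=1-\frac{\sinh s\alpha}{\gamma c\,s\cosh(\pi s/2)}\;,\nonumber\\
\tilde j(s)&=\frac{\pi\sinh s\delta}{2\sin\delta\cosh(\pi s/2)}\;,
\label{D}
\end{align}
with $\cos\delta=c/\sqrt2$. The zero of $D$ is the Efimov exponent, $s_0=(4\gamma/\sqrt3\pi)[1+O(\gamma^2)]$.

Let $E_T=-\kappa_T^2$ be the energy of the deepest trimer. The three-body boundary condition~\cite{Braaten} requires $u\propto\sin(s_0\beta+\phi)$ at large $\beta$, with $\phi=s_0\ln(K/\kappa_T)$. The solution is
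\begin{equation}
u=\frac2\pi{\rm P}\!\!\int_0^\infty\!\!ds\,\frac{\tilde j\sin s\beta}{D}+\frac{2\tilde j(s_0)}{D'(s_0)}\cot\phi\,\sin s_0\beta\;,
\end{equation}
because the first term tends to $[2\tilde j(s_0)/D'(s_0)]\cos s_0\beta$. We obtain
\begin{align}
\Gamma&=\Gamma_0-\frac{4c\,\tilde j(s_0)^2}{\pi D'(s_0)}\cot\phi\;,\nonumber\\
\Gamma_0&=1-\frac{4c}{\pi^2}{\rm P}\!\!\int_0^\infty\!ds\,\frac{\tilde j^2}{D}\;.
\label{Gexact}
\end{align}

For small $s$ and $\gamma$ one has $D\simeq\pi^2(s^2-s_0^2)/8$ and $\tilde j^2\simeq\pi^4s^2/32$. The coefficient of the cotangent is then $g_0\equiv\pi s_0/2$, up to a relative correction $O(\gamma^2)$. In $\Gamma_0$ the integrand is even and its residues at $\pm s_0$ cancel. We can thus move the contour off the real axis and expand in $\gamma$, using $\delta\simeq\pi/4+\gamma^2/2$. With $v=\pi s/2$ this gives
\begin{equation}
\frac{\Gamma_0}{\gamma^2}=\frac32-{\rm f.p.}\!\int_0^\infty\!ds\,\frac{s\sinh v+\frac23+\frac16s^2}{\cosh v\,(\cosh v-1)}+O(\gamma^2)\;,
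\end{equation}
where f.p. denotes the finite part. The three terms integrate to $\frac32$, $-\frac23-\frac{4}{3\pi}$ and $\frac{8}{9\pi}-\frac16$, so that $\Gamma_0\simeq\gamma^2(\frac56+\frac4{9\pi})$.

We define the running coupling by the cotangent term,
\begin{equation}
g(K)=g_0\cot\theta\;,\qquad\theta=s_0\ln(\Lambda/K)\;,
\label{g}
\end{equation}
with $\Lambda=\kappa_Te^{\pi/s_0}$. Comparing Eqs.~(\ref{Gloop}) and (\ref{Gexact}), and using $g_0^2\simeq4\gamma^2/3$, we arrive at
\begin{equation}
g_B=g+\frac{g^2}{\pi}{\cal L}+\frac{g_0^2}{\pi}\Big({\cal L}-1+\frac\pi2\Big)+O(\epsilon^3)\;.
\label{gB}
\end{equation}
As a check, Eq.~(\ref{g}) gives $dg/d\ln K=2(g^2+g_0^2)/\pi$, which makes $g_B$ independent of $K$ to this order. The logarithm in $\Omega_p$ thus reproduces the Efimov exponent. From now on $K$ is a renormalization scale unrelated to $\kappa$, and $\epsilon=(g^2+g_0^2)^{1/2}$.

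The scale $\Lambda$ has a finite limit for $\gamma\to0$. The hyperradial function of the trimer is a Macdonald function of order $is_0$ and argument $\kappa_TR$, with $R^2\simeq r_1^2+r_2^2$~\cite{Braaten}. Its outermost node lies at $R\simeq2e^{-C_E}/\Lambda$, where $C_E$ is Euler's constant. Near this node it must match the zero-energy state of two bosons and a static impurity, $r_1r_2\Psi\propto\ln(R/R_0)$. Therefore
\begin{equation}
\Lambda=\frac{2e^{-C_E}}{R_0}\,[1+O(\gamma)]\;.
\label{R0}
\end{equation}
For hard spheres $R_0/a$ is a pure number, which we do not calculate. Since $\ln(\Lambda/K)=\pi\theta/(2\epsilon\sin\theta)\ge\pi/2\epsilon$, the product $a\lambda$ is exponentially small, as assumed in Eq.~(\ref{bulk}).

\section{II. Results}

The binding energy $\mu$ is the change in ground-state energy when the impurity is added to the bath. As in Ref.~\cite{Ardila16}, we compare it with $\mu_0=\hbar^2k_n^2/2m_B$, where $k_n=(6\pi^2n)^{1/3}$. In the thermodynamic limit $\mu$ is the minimum of $\Omega$ at $\kappa=0$.

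In this case both determinants reduce to
\begin{equation}
\int_0^{\omega_c}\!\!d\omega\left[\ln\Big(1+\frac{z}{\sqrt\omega}\Big)-\frac{z}{\sqrt\omega}\right]=z^2\Big(\ln\frac{z}{\sqrt{\omega_c}}-\frac12\Big)\;,
\label{basic}
\end{equation}
valid for large $\omega_c$. In Eq.~(\ref{Op}) one has $\gamma\lambda\chi=z/\sqrt\omega$ with $z^2=2g_0^2\lambda^2/3$. In Eq.~(\ref{Os}) the argument of the logarithm is a ratio of two quadratic polynomials in $\sqrt\omega$. They factorize with $z=(\sqrt2\pm i)\Delta$ in the numerator and $z=2e^{\pm i\pi/4}\Delta$ in the denominator, and the terms linear in $z$ cancel. This gives $\Omega_s=(\Delta^2/\pi)\ln(c_s\Delta/2\sqrt{\omega_c})$, with $c_s$ defined below. When Eq.~(\ref{gB}) is inserted the cutoff drops out, and we obtain the equation of state
\begin{equation}
\mu=\min_\lambda\left[V(\lambda)-4\sqrt{\pi n\lambda}\right]\;,
\label{eos}
\end{equation}
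\begin{equation}
\frac{V}{\lambda^2}=\frac g2+\frac{g^2}{\pi}\ln\frac{c_sg\lambda}{K}+\frac{g_0^2}{\pi}\ln\frac{c_pg_0\lambda}{K}+O(\epsilon^3)\;.
\label{V}
\end{equation}
Here $g=g(K)\ge0$, $K$ is any scale of order $\epsilon\lambda$, and
\begin{align}
c_s&=2\sqrt3\,\exp\!\left(\pi-\tfrac12-\sqrt2\arccos\tfrac13\right)\simeq8.527\;,\nonumber\\
c_p&=\sqrt{8/3}\;e^{\pi/4-1}\simeq1.318\;.
\end{align}
We notice that the bath enters only as a source acting on a potential $V$ that belongs to the impurity in vacuum.

\begin{table}
\centering
\caption{Efimov exponent, energy of the deepest cluster from Eq.~(\ref{Einf}), and saturation number $N_*=2/\pi s_0^2$. The last two columns have relative corrections $O(\gamma)$, so the two lowest rows are only indicative.}
\begin{tabular}{|c|c|c|c|}
\hline
$m_B/m_I$ & $s_0$ & $E_\infty/E_T$ & $N_*$\\
\hline
$0.1$ & $0.0671$ & $7.5\times10^{18}$ & $142$\\
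\hline
$0.2$ & $0.124$ & $3.4\times10^{9}$ & $41$\\
\hline
$0.5$ & $0.257$ & $6.8\times10^{3}$ & $10$\\
\hline
$1.0$ & $0.414$ & $67$ & $4$\\
\hline
\end{tabular}
\label{tab1}
\end{table}

We consider first the low-density limit at finite mass. The coupling~(\ref{g}) vanishes at $K_*=\kappa_Te^{\pi/2s_0}$. Choosing $K=K_*$ leaves
\begin{equation}
V=\frac{g_0^2\lambda^2}{\pi}\Big(\ln\frac{\lambda}{\lambda_*}-\frac12\Big)\;,\quad\lambda_*=\frac{e^{-1/2}K_*}{c_pg_0}\;.
\label{CW}
\end{equation}
The zero-point motion of the impurity thus creates a minimum at $\lambda_*$, by the mechanism of Coleman and Weinberg~\cite{CW}. It is the absolute minimum. For much larger $\lambda$ the potential is positive. Much smaller $\lambda$ correspond to $K\ll K_*$, where $|V|\lesssim K^2\ln(K_*/K)\ll K_*^2$. The value at the minimum, $-g_0^2\lambda_*^2/2\pi$, is both the energy $E_\infty$ of the deepest cluster and the limit of the polaron energy:
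\begin{equation}
\lim_{n\to0}\mu=E_\infty=\frac{3e^{1-\pi/2}}{16\pi}\,e^{\pi/s_0}E_T\,[1+O(\gamma)]\;.
\label{Einf}
\end{equation}
The prefactor equals $0.0337$, and some values are listed in Tab.~\ref{tab1}. Up to this factor, $|E_\infty|$ is the geometric mean of $|E_T|$ and of the microscopic energy $\Lambda^2$. It is exponentially far from both. For this reason the ratio $E_\infty/E_T$ is very large and yet independent of the details of the repulsion.

At finite density we insert Eq.~(\ref{CW}) in the condition $\sqrt\lambda\,V'=h$. With $x=\lambda/\lambda_*\ge1$ we find
\begin{equation}
\frac{\mu}{E_\infty}=x^2(1+6\ln x)\;,\qquad\frac{n}{n_*}=x^3\ln^2x\;,
\label{cross}
\end{equation}
where $n_*=\sqrt{2/\pi}\,s_0|E_\infty|^{3/2}$. The relative corrections at fixed $x$ are $O(\gamma)$. The crossover from cluster to polaron is therefore smooth, and it follows the same curve for all small mass ratios.

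For $n\ll n_*$, Eq.~(\ref{cross}) gives the nonanalytic law $\mu\simeq E_\infty(1+8\sqrt{n/n_*})$. According to Eq.~(\ref{bulk}), collisions in the bulk change the coefficient of $\sqrt n$ only when $\ln(n_*/n)$ reaches the exponentially large value $1/a\lambda_*$. For equal masses, Ref.~\cite{Ardila16} proposed $|E_T|\ll\mu_0$ as the condition under which cluster states can be disregarded. For a heavy impurity this condition is not sufficient. The crossover takes place at $\mu_0\sim s_0^{2/3}|E_\infty|$, which exceeds $|E_T|$ by an exponentially large factor.

At higher density or larger impurity mass, $\theta$ stays below $\pi/2$ by a finite amount and the first term of Eq.~(\ref{V}) dominates. We then choose $K$ so that the two logarithms cancel,
\begin{equation}
K=c_sg\lambda\left(\frac{c_p}{c_s}\tan\theta\right)^{\sin^2\theta}\;.
\end{equation}
The classical minimum is at $g\lambda^{3/2}=h$, where $\mu=-3g\lambda^2/2$. Its displacement by the fluctuations affects $\mu$ only at second order. In terms of $y=3\pi/2g$ one has $g\lambda=k_ny^{-1/3}$, and the result is
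\begin{align}
\frac{\mu}{\mu_0}&=-\Big(1+\frac{m_B}{m_I}\Big)\frac{y^{1/3}}{\pi}\left[1+O(y^{-2})\right]\;,\label{NLO}\\
\ln\frac{\Lambda}{c_sk_n}&=\frac{\theta}{s_0}-\frac{\ln y}{3}+\sin^2\!\theta\,\ln\Big(\frac{c_p}{c_s}\tan\theta\Big)\;,\nonumber
\end{align}
with $y=3\tan\theta/s_0$. The second equation fixes $\theta$ at given density. Through $c_s$, $c_p$ and $\ln y$ it contains all corrections of relative order $1/y$.

The static impurity is recovered for $s_0\to0$ at fixed $\Lambda$. Using Eq.~(\ref{R0}), we find $\mu/\mu_0=-y^{1/3}/\pi$ with
\begin{equation}
y-\ln y=\ln\frac{1}{A\,nR_0^3}+O(1/y)\;,
\label{static}
\end{equation}
where $A=6\pi^2(c_se^{C_E}/2)^3\simeq2.59\times10^4$. This determines $(\mu/\mu_0)^3$ up to terms that vanish in the dilute limit. The ratio $|\mu|/\mu_0$ does not saturate, contrary to the extrapolation of Ref.~\cite{Ardila16}. It grows more slowly than the logarithmic fit of Ref.~\cite{Levinsen21}.

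We now turn to clusters with a fixed number $N\gg1$ of bosons, for which $h=0$. The approach is the one developed for two-dimensional droplets by Hammer and Son~\cite{HammerSon} and by Petrov~\cite{Petrov}. At given $N$ and $\lambda$ the kinetic energy is minimized by the exponential profile with $\lambda=2\kappa N$. The classical energy is $N\kappa^2(1+2Ng)$. It vanishes for every $\kappa$ at the scale where $g=-1/2N$, namely
\begin{equation}
K_N=\kappa_T\,e^{\arctan(\nu)/s_0}\;,\qquad\nu=\pi s_0N\;.
\end{equation}
We renormalize at $K=K_N$, so that $\Delta=-\kappa$ and $g_0\lambda=\nu\kappa$. The size of the cluster is then fixed by the zero-point energy.

For $\Delta=-\kappa$ the number-conserving part of the $s$-wave Hamiltonian has one negative level, $-3\kappa^2$. The zero-point energy is half the sum of the Bogoliubov energies minus half the sum of these levels. Equation~(\ref{Os}) subtracts their absolute values, so $3\kappa^2$ must be added. Using $|\zeta+2\Delta|^2=\kappa^2(2w^2-4w+3)$ and integrating by parts, we get
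\begin{equation}
\frac{2\pi\Omega_s}{\kappa^2}=6\pi-1-\ln\frac{2\omega_c}{\kappa^2}-\int_0^\infty\!\frac{(12w-6)\,dt}{2w^2-4w+3}\;.
\end{equation}
The last integral equals $6\,{\rm Re}\,\sigma=9\pi/2$. This follows from $\int_0^\infty dt/(w+\cos\sigma)=\sigma/\sin\sigma$ with $\sigma=3\pi/4+i\ln(1+\sqrt2)$.

In $\Omega_p$ we separate the second-order term by means of Eq.~(\ref{second}). Adding Eq.~(\ref{gB}) we obtain
\begin{align}
E(\kappa)&=\frac{\kappa^2}{2\pi}\left[(1+\nu^2)\ln\frac{2\kappa^2}{K_N^2}+B(\nu)\right]\;,\\
B(\nu)&=\frac{3\pi}{2}-1+\Big(\frac{5\pi}{8}+\frac13\Big)\nu^2+J(\nu)\;,\nonumber\\
J(\nu)&=6\int_0^\infty\!dt\,\cosh2t\Big[\ln(1+X)-X+\frac{X^2}{2}\Big]\;,\nonumber
\end{align}
where $X=(\sqrt3/2)\nu\,\kappa\chi$ and $\kappa\chi$ is given by Eq.~(\ref{chi}). Minimization over $\kappa$ yields
\begin{equation}
\frac{E_N}{E_T}=\frac{1+\nu^2}{4\pi}\exp\left[\frac{2\arctan\nu}{s_0}-1-\frac{B(\nu)}{1+\nu^2}\right]\;.
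\label{EN}
\end{equation}
The relative error is $O(\gamma+N^{-1/2})$. The second contribution comes from the zero-point motion of the cluster size, whose inertia is proportional to $N$, as in Ref.~\cite{Petrov}.

Equation~(\ref{EN}) has two simple limits. For $1\ll N\ll s_0^{-2/3}$ it becomes
\begin{equation}
\frac{E_N}{E_T}=\frac{1}{4\pi}\,e^{2\pi N-3\pi/2}\;.
\end{equation}
Each added boson multiplies the binding energy by $e^{2\pi}\simeq535$, independently of the mass ratio. For $\nu\gg1$, Eqs.~(\ref{second}) and (\ref{basic}) give $J\simeq\nu^2[\ln(4\nu^2/3)-7/3-\pi/8]$, and the prefactor tends to that of Eq.~(\ref{Einf}). For $N$ of order $N_*=2/\pi s_0^2$ or larger we find
\begin{equation}
E_N=E_\infty\,e^{-N_*/N}\;.
\end{equation}
The energy therefore saturates, but the number of bound bosons does not. The limiting cloud decays as $1/r$ and is not normalizable. Collisions in the bulk reduce such a tail only by a factor $1/\sqrt{\ln r}$, as in the trapping collapse of Ref.~\cite{Chen18}. For equal masses, where our expansion is not controlled, Ref.~\cite{Ardila15} reported clusters of at most five bosons. Simulations at smaller $m_B/m_I$ could test Eq.~(\ref{EN}) without adjustable parameters.

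Finally, we comment on the comparison with existing results. For a static impurity and large $b>0$, the coupling~(\ref{g}) shifts the energy of $N$ bound bosons by $\frac12gN(N-1)(2/b)^2=\pi N(N-1)/[b^2\ln(\Lambda b)]$, in agreement with Ref.~\cite{Shi18}. The data of Ref.~\cite{Ardila16}, on the other hand, lie outside the asymptotic regime. Their most dilute static point, $\mu/\mu_0=-0.44(3)$ at $na^3=3\times10^{-7}$, corresponds to $y\simeq2.6$ and $g\simeq1.8$. The large value of $A$ in Eq.~(\ref{static}) indicates why this regime is reached so slowly. Our expansion also does not cover the mass ratios of the experiments of Refs.~\cite{JILA,Aarhus}.

In conclusion, we have derived the equation of state of a heavy resonant Bose polaron including zero-point fluctuations, for any density in the dilute regime. It gives the energy of the deepest cluster as an explicit multiple of the trimer energy, the crossover from this cluster to the polaron, and the next-to-leading correction at higher density. The same expansion gives the ground-state energies of large clusters. The correction of order $\gamma$ to Eq.~(\ref{Einf}), which requires a two-loop calculation, and the value of $R_0/a$ for hard spheres remain to be determined.

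\end{document}
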